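# A short convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Román and Hobert (2012) gave sufficient conditions for geometric ergodicity of the two-block Gibbs sampler for the general linear mixed model with a flat prior on the regression parameter. This paper gives a short proof of their theorem that uses no drift or minorization condition. The posterior is compared with a centered density under which the log-precisions have a log-concave distribution, and the geometric rate follows from the Poincaré and Cauchy–Schwarz inequalities. The argument also proves more than the original theorem. Under the same standing assumptions, the Gibbs sampler is geometrically ergodic whenever the posterior is proper.

## 1. Introduction

Consider the general linear mixed model

$$Y=X\beta+Zu+e,$$

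with known design matrices $X$ ($N\times p$) and $Z$ ($N\times q$). The vector $u=(u_1^T\ \cdots\ u_r^T)^T$ collects $r$ random factors, of dimensions $q_1,\dots,q_r$. It has the $\mathrm N_q(0,D)$ distribution, where $D=\bigoplus_{i=1}^r\sigma^2_{u_i}I_{q_i}$, and it is independent of $e\sim\mathrm N_N(0,\sigma_e^2I)$. Give $\beta$ and $\sigma^2=(\sigma_e^2,\sigma_{u_1}^2,\dots,\sigma_{u_r}^2)\in(0,\infty)^{r+1}$ the improper prior density

$$(\sigma_e^2)^{-(a_e+1)}e^{-b_e/\sigma_e^2}\prod_{i=1}^r(\sigma_{u_i}^2)^{-(a_i+1)}e^{-b_i/\sigma_{u_i}^2}.$$

Write $y$ for the observed data, $\theta=(\beta^T\ u^T)^T$ and $W=(X\ Z)$. Let $P_A$ be the orthogonal projection onto the column space of a matrix $A$, and put $\mathrm{SSE}=\|(I-P_W)y\|^2$. We work under the standing assumptions of Román and Hobert (2012), hereafter R&H:

- **(S1)** $\operatorname{rank}(X)=p$;
- **(S2)** $b_i\ge0$ for $i=1,\dots,r$;
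- **(S3)** $2b_e+\mathrm{SSE}>0$;
- **(S4)** $\tilde s:=\min\{N+2a_e,\ q_1+2a_1,\dots,q_r+2a_r\}>0$.

These assumptions allow one to run the Gibbs sampler that alternately updates $\theta$ and $\sigma^2$, but they do not make the posterior proper. Let $P^n$ be the sampler's $n$-step transition function. The chain is *geometrically ergodic* if the posterior $\Pi$ is proper and there are a finite function $M$ and a constant $\varrho\in[0,1)$ such that

$$\|P^n((\theta,\sigma^2),\cdot)-\Pi\|_{\mathrm{TV}}\le M(\theta,\sigma^2)\varrho^n \tag{1}$$

for every starting point and every $n\ge0$. This property yields central limit theorems for averages of functions with more than two posterior moments [Roberts and Rosenthal (2004)].

To state the main theorem of R&H, let $R_i$ be the $q_i\times q$ matrix with $R_iu=u_i$, and set

$$H=Z^T(I-P_X)Z,\qquad t=\operatorname{rank}(H),\qquad \zeta_i=\operatorname{tr}\big(R_i(I-P_H)R_i^T\big).$$

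**Theorem 1** [Román and Hobert (2012), Theorem 2]. *Suppose that (S1)–(S4) hold, together with the following two conditions:*

*(i) for each $i=1,\dots,r$, either $b_i>0$ or $a_i<b_i=0$;*

*(ii) for some $s\in(0,1]\cap(0,\tilde s/2)$,*

$$2^{-s}(p+t)^s\,\frac{\Gamma(N/2+a_e-s)}{\Gamma(N/2+a_e)}<1
\quad\text{and}\quad
2^{-s}\sum_{i=1}^r\zeta_i^s\,\frac{\Gamma(q_i/2+a_i-s)}{\Gamma(q_i/2+a_i)}<1.$$

*Then the posterior is proper and the Gibbs–Markov chain is geometrically ergodic.*

R&H prove this with a drift function that combines positive and negative powers of the variances. Verifying the drift condition takes bounds on negative moments of noncentral chi-square variables. It also takes a bound on $E(u\mid\sigma^2,y)$ that is uniform in $\sigma^2$, which rests on a matrix result of Khare and Hobert (2011). The theory of Feller chains and petite sets then converts the drift condition into (1).

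Drift conditions also underlie the earlier analysis of the one-way model by Tan and Hobert (2009), and the later analyses of related models by Román and Hobert (2015), Abrahamsen and Hobert (2017) and de la Cruz and Humeniy (2026). We know of no proof of Theorem 1 by another route.

The proof given here needs none of those steps. Its main point is that the existence of a spectral gap survives when the residual term $b_e+\|y-W\theta\|^2/2$ is changed by a bounded factor. We may therefore replace this term by a quadratic centered at the origin. The conditional mean of $\theta$ then vanishes, and the marginal density of the log-precisions becomes log-concave. Log-concavity gives both propriety and the geometric rate. The one nonelementary fact used is the Poincaré inequality for log-concave densities, and we include its short proof.

The work closest in method is that of Qin (2026, Section 4.2.2). For a mixture with a single scale variable, he bounds the spectral gap of the data augmentation chain in terms of the isoperimetric constant of the log-scale. Our individual tools are standard, and are credited where they appear. What we believe to be new is the reduction of the mixed model to a log-concave problem, and the resulting Theorem 2.

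Section 2 describes the sampler and the centered density. Section 3 states and proves Theorem 2, and deduces Theorem 1. Sections 4 and 5 treat the two-way and one-way models, and Section 6 is a brief discussion. The Poincaré inequality is proved in the Appendix.

## 2. The Gibbs sampler

Let $d=p+q$, and give the error term the index $0$. For $i=1,\dots,r$, define

$$\alpha_0=\frac N2+a_e,\quad S_0(\theta)=b_e+\frac{\|y-W\theta\|^2}2,\qquad
\alpha_i=\frac{q_i}2+a_i,\quad S_i(\theta)=b_i+\frac{\|u_i\|^2}2.$$

Every $\alpha_i$ is positive by (S4), and $S_0\ge b_e+\mathrm{SSE}/2>0$ by (S3). We use the precisions $\lambda_0=1/\sigma_e^2$ and $\lambda_i=1/\sigma_{u_i}^2$, and their logarithms $\tau_i=\log\lambda_i$. Up to a constant factor, the posterior density of $(\theta,\tau)\in\mathbb R^d\times\mathbb R^{r+1}$ is

$$h(\theta,\tau)=\exp\Big\{\sum_{i=0}^r\big(\alpha_i\tau_i-\lambda_iS_i(\theta)\big)\Big\}.\tag{2}$$

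Outside the Lebesgue null set on which some $S_i$ vanishes,

$$\int h(\theta,\tau)\,d\tau=\prod_{i=0}^r\Gamma(\alpha_i)\,S_i(\theta)^{-\alpha_i}.\tag{3}$$

An iteration of the sampler first draws $\theta_{n+1}$ from the normal density $\pi(\theta\mid\tau_n)\propto h(\theta,\tau_n)$, which is nondegenerate by (S1). It then draws $\tau_{n+1}$ from $\pi(\tau\mid\theta_{n+1})\propto h(\theta_{n+1},\tau)$. Equivalently, the new $\lambda_i$ are independent gamma variables with shapes $\alpha_i$ and rates $S_i(\theta_{n+1})$.

The first draw avoids the null set almost surely, from every starting point, so the definition of the second draw on that set is immaterial. The bijection $\sigma^2\mapsto\tau$ preserves total variation distances, so we work with $\tau$ throughout.

Define the *centered density* $\bar h$ by replacing $S_0$ in (2) with

$$\bar S_0(\theta)=b_0+\|W\theta\|^2,\qquad\text{where } b_0:=b_e+\|y\|^2>0.$$

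**Lemma 1.** *There is a constant $\kappa\in[1,\infty)$ such that*

$$\bar h\le h\qquad\text{and}\qquad\int h(\theta,\tau)\,d\tau\le\kappa\int\bar h(\theta,\tau)\,d\tau\quad\text{for almost every }\theta.$$

*In particular, the posterior is proper if and only if $\bar h$ is integrable.*

*Proof.* Since $\|y-W\theta\|^2/2\le\|y\|^2+\|W\theta\|^2$, we have $S_0\le\bar S_0$, and so $\bar h\le h$. The ratio $\bar S_0/S_0$ is a continuous function of $W\theta$ that tends to $2$ as $\|W\theta\|\to\infty$, so it is bounded. By (3) and its analogue for $\bar h$, we may take $\kappa=\sup(\bar S_0/S_0)^{\alpha_0}$. ∎

For fixed $\tau$, the function $\bar h(\cdot,\tau)$ is proportional to the $\mathrm N_d(0,\Omega^{-1})$ density, where

$$\Omega=\Omega(\tau)=\sum_{i=0}^r\lambda_iA_i,\qquad A_0=2W^TW,\qquad A_i=0_{p\times p}\oplus R_i^TR_i\quad(i\ge1).$$

The matrix $\Omega$ is positive definite by (S1). Hence $\int\bar h\,d\theta=(2\pi)^{d/2}e^{-U(\tau)}$, where $U$ is the smooth function

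$$U(\tau)=\frac12\log\det\Omega(\tau)+\sum_{i=0}^r(b_ie^{\tau_i}-\alpha_i\tau_i).\tag{4}$$

The next argument is familiar from work on the Brascamp–Lieb inequality; see Barthe (1998).

**Lemma 2.** *The function $U$ is convex.*

*Proof.* We have $\Omega=B^T\Lambda B$, where

$$B=\begin{pmatrix}\sqrt2X&\sqrt2Z\\0&I_q\end{pmatrix},\qquad
\Lambda=e^{\tau_0}I_N\oplus e^{\tau_1}I_{q_1}\oplus\cdots\oplus e^{\tau_r}I_{q_r}.$$

The Cauchy–Binet formula gives $\det\Omega=\sum_J(\det B_J)^2\prod_{j\in J}\Lambda_{jj}$, where $J$ ranges over the sets of $d$ rows of $B$. This is a nonnegative combination of exponentials of linear functions of $\tau$, so its logarithm is convex by Hölder's inequality. The other terms of (4) are convex because every $b_i\ge0$. ∎

## 3. The main result

Theorem 1 will follow from this stronger statement.

**Theorem 2.** *Suppose that (S1)–(S4) hold.*

*(a) If the posterior is proper, then the Gibbs–Markov chain is geometrically ergodic.*

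*(b) The posterior is proper if condition (i) of Theorem 1 holds and*

$$N+2a_e>p+t,\qquad q_i+2a_i>\zeta_i\quad(i=1,\dots,r).\tag{5}$$

**Remark 1.** R&H single out the conclusion of part (a) as the strongest that could be true. It turns any criterion for propriety, such as that of Sun, Tsutakawa and He (2001), into a criterion for geometric ergodicity.

**Remark 2.** The inequalities (5) appear in Remark 2 of R&H as necessary for condition (ii), to be checked before searching numerically for $s$. Theorem 2 makes the search unnecessary.

We use the following Poincaré inequality [Kannan, Lovász and Simonovits (1995), Bobkov (1999)]. Only the finiteness of the constant matters, and this is proved in the Appendix.

**Lemma 3.** *Let $\nu$ be a probability measure on $\mathbb R^k$ with density proportional to $e^{-U}$, where $U$ is smooth and convex. There is a $C\in(0,\infty)$ such that $\operatorname{Var}_\nu(g)\le C\int\|\nabla g\|^2\,d\nu$ for every bounded smooth function $g$.*

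*Proof of Theorem 2(a).* Part I proves a variance inequality, and Part II converts it into (1). We write $E$ and $\operatorname{Var}$ for moments under the posterior. We write $\bar E$ and $\overline{\operatorname{Var}}$ for moments under the normalized $\bar h$, which exists by Lemma 1.

*Part I.* We first work under $\bar h$, splitting the variance as in two-scale proofs of functional inequalities [e.g., Grunewald et al. (2009)]. Let $f(\theta)$ be bounded and measurable, and let $g(\tau)=\bar E(f\mid\tau)$. Differentiating under the Gaussian integral shows that the bounded function $g$ is smooth, with

$$\frac{\partial g}{\partial\tau_i}=-\overline{\operatorname{Cov}}(f,\xi_i\mid\tau),\qquad \xi_i=\tfrac12\lambda_i\theta^TA_i\theta.$$

The $\xi_i$ are nonnegative, and given $\tau$ the sum $2\sum_i\xi_i=\theta^T\Omega\theta$ has the $\chi^2_d$ distribution. Thus $\sum_i\bar E(\xi_i^2\mid\tau)\le d(d+2)/4\le d^2$, and the Cauchy–Schwarz inequality gives

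$$\|\nabla g(\tau)\|^2\le d^2\,\overline{\operatorname{Var}}(f\mid\tau).$$

By Lemmas 2 and 3,

$$\overline{\operatorname{Var}}(f)=\bar E\big[\overline{\operatorname{Var}}(f\mid\tau)\big]+\overline{\operatorname{Var}}(g)\le(1+Cd^2)\,\bar E\big[\overline{\operatorname{Var}}(f\mid\tau)\big].\tag{6}$$

We transfer (6) to $h$ by a variant of the perturbation argument of Holley and Stroock (1987). The variance of $f$ is its least mean squared distance from a constant $\mu$. Its expected conditional variance is its least mean squared distance from a function $\psi(\tau)$. Put $L=\kappa(1+Cd^2)$. With all integrals taken over $(\theta,\tau)$,

$$\min_\mu\int(f-\mu)^2h\ \le\ \kappa\min_\mu\int(f-\mu)^2\bar h\ \le\ L\min_\psi\int(f-\psi)^2\bar h\ \le\ L\min_\psi\int(f-\psi)^2h.$$

The first step uses the marginal bound in Lemma 1, which suffices because $f-\mu$ depends on $\theta$ alone. The second step is (6), and the third uses $\bar h\le h$. Hence $\operatorname{Var}(f)\le L\,E[\operatorname{Var}(f\mid\tau)]$, or equivalently

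$$\operatorname{Var}\big(E(f\mid\tau)\big)\le\varrho\operatorname{Var}(f),\qquad\varrho:=1-1/L\in(0,1).\tag{7}$$

Bounded functions are dense in $L^2$, so (7) holds for every square integrable $f(\theta)$.

*Part II.* This is the maximal correlation argument of Liu, Wong and Kong (1994). The operator $Kf=E(f(\theta)\mid\tau)$ has adjoint $K^*\psi=E(\psi(\tau)\mid\theta)$. By (7), $K^*K$ has norm at most $\varrho$ on the mean zero functions of $\theta$ in $L^2(\Pi)$.

Start the chain at any point $(\tilde\theta,\tilde\tau)$. Relative to the marginal posterior $\pi(\theta)$, the first draw $\theta_1$ has density $w(\theta)=\pi(\theta\mid\tilde\tau)/\pi(\theta)$. By (3), $1/\pi(\theta)$ is bounded by a polynomial, whereas $\pi(\theta\mid\tilde\tau)$ is a normal density. Therefore

$$E(w^2)=\int\frac{\pi(\theta\mid\tilde\tau)^2}{\pi(\theta)}\,d\theta<\infty.$$

By Bayes' rule, drawing $\tau$ and then $\theta$ acts on relative densities as $K$ and then $K^*$. So for $n\ge1$, the density of $\theta_n$ relative to $\pi(\theta)$ is $w_n=(K^*K)^{n-1}w$. Since $\tau_n$ is drawn from $\pi(\tau\mid\theta_n)$, the pair $(\theta_n,\tau_n)$ has the same density $w_n(\theta)$ relative to $\Pi$. Writing $\|\cdot\|_2$ for the norm of $L^2(\Pi)$, we obtain

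$$\|P^n((\tilde\theta,\tilde\tau),\cdot)-\Pi\|_{\mathrm{TV}}=\tfrac12E|w_n-1|\le\|(K^*K)^{n-1}(w-1)\|_2\le\varrho^{n-1}\|w-1\|_2.$$

Thus (1) holds for all $n\ge0$, with $M=\max\{1,\|w-1\|_2/\varrho\}$. ∎

*Proof of Theorem 2(b).* By Lemma 1, it is enough to show that $e^{-U}$ is integrable over each orthant. Fix signs $\eta_0,\dots,\eta_r\in\{-1,1\}$. We shall find a point $\tau^*$ at which

$$\gamma_i:=\eta_i\frac{\partial U}{\partial\tau_i}(\tau^*)>0\qquad(i=0,\dots,r).\tag{8}$$

This suffices, because the convex function $U$ lies above its tangent plane at $\tau^*$. On the orthant where all $\eta_i\tau_i\ge0$, that bound reads $U(\tau)\ge\text{const}+\sum_i\gamma_i|\tau_i|$.

Let $\tau^*$ be the point with $\lambda_0=\varepsilon^{-\eta_0}$ and $\lambda_i=\varepsilon^{-2\eta_i}$ for $i\ge1$, where $\varepsilon\in(0,1)$ is small. By (4),

$$2\frac{\partial U}{\partial\tau_i}=\ell_i+2b_i\lambda_i-2\alpha_i,\qquad\ell_i:=\lambda_i\operatorname{tr}(\Omega^{-1}A_i).\tag{9}$$

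First take $i=0$. The matrix $\lambda_0\Omega^{-1/2}A_0\Omega^{-1/2}$ has eigenvalues in $[0,1]$, and its rank is $\operatorname{rank}(W)=p+t$. So $0\le\ell_0\le p+t<2\alpha_0$. As $b_0>0$, for small $\varepsilon$ the derivative (9) is negative if $\lambda_0=\varepsilon$ and positive if $\lambda_0=1/\varepsilon$.

Now take $i\ge1$. By block inversion, the lower right $q\times q$ block of $\Omega^{-1}$ is $Q^{-1}$, where $Q=2\lambda_0H+D^{-1}$. Hence $\ell_i=\lambda_i\operatorname{tr}(R_iQ^{-1}R_i^T)$. In the positive semidefinite order,

$$2\varepsilon H+\varepsilon^2I\ \preceq\ Q\ \preceq\ 2\varepsilon^{-1}H+\varepsilon^{-2}I.$$

If $\eta_i=-1$, then as $\varepsilon\to0$ we have $b_i\lambda_i\to0$ and

$$\ell_i\le\operatorname{tr}\big(R_i(I+2H/\varepsilon)^{-1}R_i^T\big)\to\zeta_i<2\alpha_i,$$

so (9) is eventually negative. If $\eta_i=1$, then

$$\ell_i\ge\operatorname{tr}\big(R_i(I+2\varepsilon H)^{-1}R_i^T\big)\to q_i.$$

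By condition (i), either $b_i\lambda_i\to\infty$ or $q_i>2\alpha_i$, so (9) is eventually positive. Thus (8) holds for small $\varepsilon$. ∎

It remains to deduce the theorem of R&H.

*Proof of Theorem 1.* If $0<s<\alpha$ and $V\sim\chi^2_{2\alpha}$, then Jensen's inequality gives

$$2^{-s}\frac{\Gamma(\alpha-s)}{\Gamma(\alpha)}=E(V^{-s})\ge(2\alpha)^{-s}.\tag{10}$$

Condition (ii) therefore implies $\big((p+t)/(2\alpha_0)\big)^s<1$ and $\sum_{i=1}^r\big(\zeta_i/(2\alpha_i)\big)^s<1$. So (5) holds. The posterior is proper by Theorem 2(b), and the chain is geometrically ergodic by Theorem 2(a). ∎

## 4. An application to the two-way model

Consider two crossed random factors with $m$ and $n$ levels, a common intercept, and one observation in each cell. Here $N=mn$, $p=1$, $X=1_N$ and $Z=(I_m\otimes1_n\ \ 1_m\otimes I_n)$, where $1_k$ is a vector of $k$ ones. Then

$$H=(nI_m-\tfrac nm1_m1_m^T)\oplus(mI_n-\tfrac mn1_n1_n^T),$$

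so $t=m+n-2$ and $\zeta_1=\zeta_2=1$.

Assume $\mathrm{SSE}>0$, and take $a_e=b_e=b_1=b_2=0$ and $a_1=a_2=-1/2$. For this prior, R&H obtain geometric ergodicity for $m,n\ge6$ from their Corollary 1, and treat $(m,n)=(5,6)$ numerically. The inequalities (5) read $mn>m+n-1$, $m>2$ and $n>2$, so Theorem 2 covers all $m,n\ge3$.

The case $m=n=3$ lies outside Theorem 1. Indeed, by (10), the second expression in condition (ii) is then at least $2^{1-s}\ge1$.

## 5. The one-way random effects model

Now suppose there is one random factor, with $c$ groups of sizes $n_1,\dots,n_c$. Then $X=1_N$ and $Z=\bigoplus_{i=1}^c1_{n_i}$, so $t=c-1$ and $\zeta_1=q-t=1$. Assume $\mathrm{SSE}>0$ and $b_e=b_1=0$. By Theorem 2, the chain is geometrically ergodic if

$$a_1<0,\qquad N+2a_e>c,\qquad c+2a_1>1.\tag{11}$$

The explicit conditions of R&H, which improve on those of Tan and Hobert (2009), are $a_1<0$, $N+2a_e\ge c+2$ and $2\exp\{\Psi(c/2+a_1)\}>1$, where $\Psi$ is the digamma function. Under (S4) they imply (11), because $\Psi(x)<\log x$ for $x>0$.

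For the standard diffuse prior, $a_e=0$ and $a_1=-1/2$. Since $\mathrm{SSE}>0$ forces $N>c$, (11) reduces to $c\ge3$. This is exactly the condition for propriety [Sun, Tsutakawa and He (2001)].

## 6. Discussion

The proof separates two matters that a drift condition handles together. The design and the hyperparameters decide whether the posterior is proper. The trace estimates used for this in Theorem 2(b) are close to those in Lemma 1 of R&H, but convexity means that they are needed at only one point per orthant. Once the posterior is proper, the geometric rate requires no further condition.

Two limitations remain. We have not estimated the constant $C$, so the argument does not give a numerical value of $\varrho$. Also, Lemma 1 depends on (S3). If $2b_e+\mathrm{SSE}=0$, then $S_0$ vanishes at the least squares solutions and $\bar S_0/S_0$ can be unbounded. That case is excluded by R&H as well, and we make no claim about it.

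## Appendix: The Poincaré inequality

The following is a version of the argument of Bakry, Barthe, Cattiaux and Guillin (2008). It uses only the classical inequality on a Euclidean ball $G$: there is a finite $c_G$ such that $\int_Gg^2\,dx\le c_G\int_G\|\nabla g\|^2\,dx$ for every smooth $g$ with $\int_Gg\,dx=0$ [Evans (2010), Section 5.8.1].

*Proof of Lemma 3.* The convex set $\{U\le U(0)+1\}$ has nonempty interior, and it has finite volume because $e^{-U}$ is integrable. It is therefore contained in $\{\|x\|<R\}$ for some $R$. By convexity,

$$x^T\nabla U(x)\ge U(x)-U(0)\ge\|x\|/R\qquad\text{for }\|x\|\ge R.$$

The vector field $F(x)=x/\sqrt{1+\|x\|^2}$ satisfies $\|F\|\le1$, and $\operatorname{div}F\to0$ at infinity. So with $\delta=1/(2R)$, there are a ball $G$ and a constant $c_1>0$ such that

$$F^T\nabla U-\operatorname{div}F\ge\delta-c_1\mathbf 1_G.$$

Let $g$ be smooth with compact support. Integration by parts gives

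$$\int g^2(F^T\nabla U-\operatorname{div}F)\,d\nu=2\int g\,F^T\nabla g\,d\nu\le\frac\delta2\int g^2\,d\nu+\frac2\delta\int\|\nabla g\|^2\,d\nu,$$

and hence

$$\frac\delta2\int g^2\,d\nu\le\frac2\delta\int\|\nabla g\|^2\,d\nu+c_1\int_Gg^2\,d\nu.\tag{12}$$

Now let $g$ be bounded and smooth. We may assume that $\int\|\nabla g\|^2\,d\nu<\infty$ and, after subtracting a constant, that $\int_Gg\,dx=0$. Choose a smooth, compactly supported $\chi$ that equals $1$ near the origin, and apply (12) to $g(x)\chi(x/n)$. Dominated convergence shows that (12) holds for $g$.

On $G$, the density of $\nu$ is bounded above and away from zero. The inequality on the ball therefore bounds the last term of (12) by a constant multiple of $\int\|\nabla g\|^2\,d\nu$. Since $\operatorname{Var}_\nu(g)\le\int g^2\,d\nu$, the lemma follows. ∎
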